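# Relaxation fluctuations of order ħ are not Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on quantized chaotic maps has suggested that the correlation between two complementary projectors fluctuates about equilibrium with a width of order ħ and a Gaussian distribution. We prove that these two properties exclude each other. For a non-resonant spectrum, the long time distribution is asymptotically Gaussian if and only if its width is much larger than ħ. We prove the required non-resonance for the quantum standard map at all but countably many kick strengths. For ergodic maps with width of order ħ, the limit law contains a sum of independent exponential variables weighted by the classical correlation function. For typical quantizations we find the whole law. With parity, time reversal, equal partitions and immediate classical decorrelation, it is a Laplace law convolved with a Gaussian, and the scaled width is √6.

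## I. Introduction

Let Φ be an area preserving map of the unit torus. Divide the torus into a region $A$ of area $f\in(0,1)$ and its complement $B$. The approach of this partition to equilibrium is described by

$$
\rho(s)=1-\frac{|\Phi^s(A)\cap B|}{f(1-f)}=\int a\,(a\circ\Phi^s),\qquad a=\frac{1_A-f}{\sqrt{f(1-f)}} .
$$

Mixing drives $\rho(s)$ to zero. After quantization in dimension $N=1/h$, the counterpart $c(t)$ of $1-\rho(t)$ is quasi-periodic. It oscillates forever about a mean $\langle c\rangle$, with a standard deviation $\sigma$.

Lakshminarayan [1] studied these oscillations numerically. For chaotic maps he found $\sigma\propto1/N$, with $N\sigma\approx\pi^2/4$ for a symmetric partition. He also concluded that the onset of chaos is marked by their distribution becoming Gaussian. He later derived $N\sigma\to\sqrt3$ from the orthogonal ensemble, leaving the parity symmetric case unexplained [2]. Pathak [3] inferred $\sqrt2$ for the unitary ensemble and applied the diagnostic to other models.

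Less is known about the distribution. Campos Venuti and Zanardi [4] met the same kind of trace for free fermions. Assuming rationally independent energies, they conjectured a central limit theorem and verified it in examples. Moment bounds under a non-resonance assumption are given in [5], and histograms for Gaussian random matrices are examined in [6]. The size of the late time noise has been estimated from statistical hypotheses on matrix elements [7], whose local variance is tied to classical correlations [8].

This paper proves four results.

1. Gaussian fluctuations are equivalent to $N\sigma\to\infty$ (Theorem 1).
2. The classical correlations bound the width from below for every quantization, and they appear explicitly in the limit law (Theorem 2).
3. For typical quantizations, the width and the whole law are explicit functions of these correlations (Theorem 3).
4. The standard map of [1] is non-resonant outside a countable set of kick strengths. Its fluctuations are Gaussian for almost every $0<K\le1$, that is, in the regular regime (Theorem 4).

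Throughout, time is averaged over an infinite interval before $N\to\infty$.

## II. The Quantum Correlation Function

Let $U$ be unitary on $\mathbb C^N$, with eigenvalues $\lambda_m$ and orthonormal eigenvectors $\psi_m$. Let $P_A$ be a projector and $P_B=1-P_A$. We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$, and use $f$ both for $\mathrm{tr}P_A$ and for its limit in $(0,1)$. With $\hat a=(P_A-f)/\sqrt{f(1-f)}$,

$$
c(t)=\frac{\mathrm{tr}(U^tP_AU^{-t}P_B)}{f(1-f)}=1-\mathrm{tr}(U^t\hat aU^{-t}\hat a).
$$

The scaled fluctuation is

$$
X(t)=N\big(\langle c\rangle-c(t)\big)=\sum_{m,n}M_{mn}(\lambda_m\bar\lambda_n)^t, \tag{2.1}
$$

where $M_{mn}=|\langle\psi_m,\hat a\psi_n\rangle|^2$ if $\lambda_m\ne\lambda_n$, and $M_{mn}=0$ otherwise. We regard $X$ as a random variable by taking $t$ uniform in $\{1,\dots,T\}$ and letting $T\to\infty$. This law exists by Weyl equidistribution, and its variance is $N^2\sigma^2$.

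A *resonance of order $r$* is an equality $\lambda_{m_1}\cdots\lambda_{m_r}=\lambda_{n_1}\cdots\lambda_{n_r}$ between two different multisets of indices. A sequence $U=U_N$ is *non-resonant* if, for each $r$, it has no resonance of order $r$ once $N$ is large. Its spectrum is then eventually simple.

We need only a weak notion of classical limit. Let Op be Weyl quantization on the torus and put $\|\hat b\|_2^2=\mathrm{tr}\,\hat b^*\hat b$. A norm bounded sequence $\hat b$ has *symbol* $b\in L^\infty$ if for every $\epsilon>0$ there is a trigonometric polynomial $b'$ with

$$
\|b-b'\|_{L^2}<\epsilon,\qquad \limsup_N\|\hat b-\mathrm{Op}(b')\|_2<\epsilon .
$$

Symbols respect sums, products and adjoints, and $\mathrm{tr}\,\hat b\to\int b$. These facts follow by approximation from the polynomial case.

We say that $U$ *quantizes* Φ if $U^{-s}\hat bU^s$ has symbol $b\circ\Phi^s$ for all such $\hat b$ and all $s\in\mathbb Z$. Whenever a classical map is mentioned, $P_A$ is assumed to have symbol $1_A$, as the position projectors of [1] do. Then $c(s)\to1-\rho(s)$ for fixed $s$. We call Φ *aperiodic* if its periodic points have measure zero.

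Parity is included through a group $G$. Without it, $G=\mathbb Z$, $U_s=U^s$ and $\Phi_s=\Phi^s$. If $U$ commutes with a unitary involution $R$ quantizing $-\mathrm{id}$, we may take

$$
G=\mathbb Z\times\mathbb Z_2,\qquad U_{(s,e)}=U^sR^e,\qquad \Phi_{(s,e)}=(-1)^e\Phi^s .
$$

In both cases put $\rho(\gamma)=\int a\,(a\circ\Phi_\gamma)$. Choose the eigenvectors so that $U_\gamma\psi_m=\chi_m(\gamma)\psi_m$, with $\chi_m$ in the dual group $\hat G$, which consists of one or two circles.

The following is a form of the local Weyl law for quantum maps [9].

**Lemma 1.** *If $U$ quantizes an aperiodic map and $\hat b$ has a symbol, then $\mathrm{tr}(\hat bU_\gamma)\to0$ for every $\gamma\ne0$.*

*Proof.* Pass to a subsequence along which $\mathrm{tr}(\mathrm{Op}(b)U_\gamma)$ converges for all trigonometric polynomials $b$. The limit is bounded by $\|b\|_{L^2}$. Hence there is $\eta\in L^2$ with $\mathrm{tr}(\hat bU_\gamma)\to\int b\eta$ for every $\hat b$ having a symbol.

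Cyclicity gives $\mathrm{tr}(\hat d\hat bU_\gamma)=\mathrm{tr}(U_\gamma^{-1}\hat bU_\gamma\,\hat dU_\gamma)$ for all $\hat d$, so $(b-b\circ\Phi_\gamma)\eta=0$. Taking $b=e^{2\pi iq}$ and $b=e^{2\pi ip}$ shows that η vanishes off the fixed points of $\Phi_\gamma$. These form a null set. ∎

### A. The average

Let $\alpha=\sup_N\|\hat a\|^2$. The matrix $M$ is symmetric and has zero diagonal. It satisfies

$$
M_{mn}\ge0,\qquad \sum_nM_{mn}\le\alpha,\qquad \|M\|\le\alpha . \tag{2.2}
$$

Define unit vectors $v_\gamma(m)=N^{-1/2}\overline{\chi_m(\gamma)}$. Since $c(0)=0$, Eq. (2.1) gives

$$
v_s^*Mv_s=\langle c\rangle-c(s),\qquad v_0^*Mv_0=\langle c\rangle . \tag{2.3}
$$

Thus $M$ has an eigenvalue at least as large as the average $\langle c\rangle$. This eigenvalue is the obstruction to a Gaussian law.

The inequality $|X(1)|\le X(0)$ gives

$$
\langle c\rangle\ge c(1)/2 . \tag{2.4}
$$

So the average stays away from zero whenever Φ carries a positive area from $A$ to $B$.

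If Φ is ergodic and $\int b=0$, we also have Shnirelman's theorem [9],

$$
\frac1N\sum_m|\langle\psi_m,\hat b\psi_m\rangle|^2\to0 . \tag{2.5}
$$

Indeed, the left side is at most $\|T^{-1}\sum_{t=1}^TU^{-t}\hat bU^t\|_2^2$. Let $N\to\infty$, and then apply the mean ergodic theorem.

### B. The variance and the distribution

Below, $E,E',E_j,E_\gamma$ are independent exponential variables of mean one, and $Z$ is an independent standard normal variable. The first theorem needs no classical limit.

**Theorem 1.** *Let $U$ be non-resonant, with $\liminf\langle c\rangle>0$.*

*(i) $X/N\sigma$ converges in law to $Z$ if and only if $N\sigma\to\infty$.*

*(ii) Suppose that along a subsequence $N\sigma$ is bounded, $\langle c\rangle\to\bar c$, and $X$ converges in law to $X_\infty$. Then*

$$
X_\infty\overset{d}{=}\mu(E-1)+Y
$$

*for some $\mu\ge\bar c$ and some $Y$ independent of $E$.*

Let $z$ be a vector of independent uniform phases, and $g$ a vector of independent standard complex Gaussians. Put $Q=z^*Mz$ and $I_m=\sum_nM_{mn}^2$. If $\mu_j$ are the eigenvalues of $M$, then $\mathrm{Tr}M=0$ gives

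$$
g^*Mg\overset d=\sum_j\mu_j(E_j-1),\quad\text{with cumulants }(r-1)!\,\mathrm{Tr}M^r\quad(r\ge2). \tag{2.6}
$$

The next lemma connects $X$ to this variable. Its last part is the Lindeberg replacement familiar from the theory of quadratic forms [10].

**Lemma 2.** *(a) $N^2\sigma^2\ge\mathrm{Tr}M^2$, with equality if there is no resonance of order 2.*

*(b) Under the hypotheses of Theorem 1, $X/N\sigma$ and $Q/N\sigma$ have the same limit laws along every subsequence.*

*(c) Let ζ be obtained from $z$ by replacing $z_m$ with $g_m$ for $m$ in a set $S$. With an absolute constant $C_0$,*

$$
|\mathbb Ee^{iuQ}-\mathbb Ee^{iu\zeta^*M\zeta}|\le C_0|u|^3\,\mathrm{Tr}M^2\,\max_{m\in S}I_m^{1/2}.
$$

*Proof.* (a) The variance of (2.1) is $\sum_\omega\big(\sum_{\lambda_m\bar\lambda_n=\omega}M_{mn}\big)^2$, and the entries of $M$ are non-negative. Without a resonance of order 2, each inner sum has at most one nonzero term.

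(b) If there is no resonance of order $r$, expanding gives $\langle X^r\rangle=\mathbb EQ^r$. The mixed moments of $z$ are non-negative and at most those of $g$, so $0\le\mathbb EQ^r\le\mathbb E(g^*Mg)^r$. By (2.6),

$$
\mathbb Ee^{ug^*Mg}\le e^{u^2\mathrm{Tr}M^2}\quad\text{when }|u|\,\|M\|\le\tfrac12 .
$$

Hence $\mathbb E\cosh(Q/2N\sigma)\le e^{1/4}$. So $Q/N\sigma$ is tight, its moments converge whenever its law does, and every limit is determined by its moments. The method of moments proves (b).

(c) Replace one coordinate at a time. At each step the form equals $2\,\mathrm{Re}(\bar\zeta_mL_m)$ plus a term independent of $\zeta_m$. Here $L_m=\sum_nM_{mn}\zeta_n$ is independent of $\zeta_m$ and satisfies $\mathbb E|L_m|^4\le2I_m^2$. The variables $z_m$ and $g_m$ have the same first and second moments. Taylor's formula therefore bounds the change by $C_0|u|^3I_m^{3/2}$. Sum over $m\in S$. ∎

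An eigenvector of $M$ that is spread over many indices produces an exponential variable, whatever the rest of $M$ looks like.

**Lemma 3.** *Suppose that $\mathrm{Tr}M^2$ is bounded and $Q$ converges in law to $X_\infty$. Suppose that vectors $u_1,\dots,u_d$ and real constants $\mu_1,\dots,\mu_d$ satisfy*

$$
u_i^*u_j\to\delta_{ij},\qquad \|u_j\|_\infty\to0,\qquad \|Mu_j-\mu_ju_j\|\to0 .
$$

*Then $X_\infty\overset d=\sum_j\mu_j(E_j-1)+Y$, with $Y$ independent of the $E_j$.*

*Proof.* Put $\tau=\max_j\|u_j\|_\infty$ and $S=\{m:I_m\le\tau\}$. By Lemma 2(c), $\zeta^*M\zeta$ also converges to $X_\infty$.

There are $O(1/\tau)$ indices outside $S$, and they carry squared norm $O(\tau)$ of each $u_j$. After a change of $o(1)$ in norm, we may therefore take the $u_j$ orthonormal and supported in $S$. Let Π project onto their span. The matrix

$$
M-\sum_j\mu_ju_ju_j^*-(1-\Pi)M(1-\Pi)
$$

has rank at most $2d$ and norm $o(1)$. Since $\mathbb E\zeta\zeta^*=1$, its quadratic form in ζ tends to zero in $L^1$.

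The coordinates in $S$ are Gaussian. Hence the $u_j^*\zeta$ are independent standard complex Gaussians, independent of $(1-\Pi)\zeta$. Their squared moduli are the $E_j$. The remaining quadratic form is tight, being a difference of tight sequences. A subsequential limit of it, shifted by $\sum\mu_j$, is $Y$. ∎

*Proof of Theorem 1.* Suppose that $N\sigma\to\infty$. By (2.2), $I_m\le\alpha^2$. Lemma 2(c) then shows that the characteristic functions of $Q/N\sigma$ and $g^*Mg/N\sigma$ differ by $O(|u|^3/N\sigma)$. For $r\ge3$, the $r$-th cumulant of the latter variable is at most $(r-1)!(\alpha/N\sigma)^{r-2}$ in modulus. The limit is therefore $Z$, and Lemma 2(b) transfers it to $X/N\sigma$.

For (ii), pass to a further subsequence along which the spectral measure of $M$ in the vector $v_0$ converges to a measure ν on $[-\alpha,\alpha]$. By (2.3), ν has mean $\bar c$. So $\mu=\max\operatorname{supp}\nu$ satisfies $\mu\ge\bar c>0$.

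Let $u$ be the unit vector proportional to $(M+\alpha)^nv_0$. For fixed $n$, the normalizing factor has a positive limit, and the row sum bound in (2.2) gives $\|u\|_\infty=O(N^{-1/2})$. Moreover,

$$
\|Mu-\mu u\|^2\to\frac{\int(x-\mu)^2(x+\alpha)^{2n}\,d\nu}{\int(x+\alpha)^{2n}\,d\nu}.
$$

The right side tends to zero as $n\to\infty$. Let $n$ grow slowly with $N$ and apply Lemmas 2(b) and 3. This proves (ii).

Finally, suppose that $N\sigma\not\to\infty$. Choose a subsequence as in (ii) along which $N\sigma$ converges. Its limit is positive, because $N\sigma\ge\|M\|\ge\langle c\rangle$. By (ii), $\mathbb P(X_\infty>x)\ge\mathrm{const}\cdot e^{-x/\mu}$ for large $x$, so $X_\infty$ is not Gaussian. ∎

The first paragraph of this proof also applies to the traces $\mathrm{Tr}(b\,e^{-itH}b'e^{itH})$ of [4], with $b,b'$ Hermitian and uniformly bounded. Rational independence of the energies replaces Lemma 2(b), and the Hermitian matrix $b_{mn}b'_{nm}$ has absolute row sums at most $\|b\|\|b'\|$. So the Gaussian equilibration conjectured there holds whenever the variance diverges.

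### C. The classical correlations

**Theorem 2.** *Let $U$ quantize an aperiodic map Φ.*

*(i) With no assumption on resonances, along any subsequence on which $\langle c\rangle\to\bar c$,*

$$
\liminf N^2\sigma^2\ge\sum_{s\in\mathbb Z}\big(\rho(s)-1+\bar c\big)^2. \tag{2.7}
$$

*In particular, $N\sigma\to\infty$ if $\rho(s)$ has no limit as $s\to\infty$.*

*(ii) Suppose also that Φ is ergodic and $U$ is non-resonant. Every limit law of $X$ along a subsequence with $N\sigma$ bounded has the form*

$$
X_\infty\overset d=\sum_{\gamma\in G}\rho(\gamma)(E_\gamma-1)+Y, \tag{2.8}
$$

*with $Y$ independent of the $E_\gamma$.*

*Proof.* By Lemma 1, any finite set of the $v_\gamma$ is asymptotically orthonormal. So are the matrices $v_sv_s^*$ in the Hilbert–Schmidt inner product. Bessel's inequality, (2.3) and Lemma 2(a) give (2.7) for each finite partial sum. This proves (i).

For (ii), use the identity

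$$
\sum_n|\langle\psi_m,\hat a\psi_n\rangle|^2v_\gamma(n)=\langle\psi_m,\hat aU_\gamma^{-1}\hat aU_\gamma\psi_m\rangle\,v_\gamma(m).
$$

Apply (2.5) to $\hat aU_\gamma^{-1}\hat aU_\gamma-\rho(\gamma)$. Apply it also to $\hat a$, to remove the term $n=m$. The result is

$$
\|Mv_\gamma-\rho(\gamma)v_\gamma\|\to0 .
$$

Lemmas 2(b) and 3 now give (2.8) with $G$ replaced by any finite subset. The finite sums and their remainders have mean zero and variance at most that of $X_\infty$. Thus $\sum\rho(\gamma)^2<\infty$ and the remainders are tight. Exhausting $G$ proves (2.8). ∎

The classical correlations are therefore limiting eigenvalues of $M$. The variable $E_s$ represents $|\mathrm{Tr}\,U^{t-s}|^2/N$, the spectral form factor, whose exponential statistics are well known [11].

### D. The limit law

The remainder $Y$ is not fixed by the argument above. We determine it for typical quantizations, obtained by rotating the eigenvectors at random within narrow spectral windows. Such rotations have been used before to study eigenfunctions [12].

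Start from a non-resonant quantization $U$. Any quantization can be made non-resonant by moving its eigenangles by less than $1/N$. Divide each circle of $\hat G$ into $k$ equal arcs. Let $\Pi_j$ project onto the span of the $\psi_m$ with $\chi_m$ in arc $j$. In the basis $\psi_m$, let $W=\bigoplus_jW_j$ have independent Haar distributed blocks. There are two choices:

- The blocks are unitary ($\beta=2$).
- The blocks are orthogonal ($\beta=1$). Here we require that all $\langle\psi_m,\hat a\psi_n\rangle$ be real, as time reversal symmetry ensures.

The operator $U'=WUW^{-1}$ has the same spectrum as $U$, and $\|U'-U\|\le2\pi/k$. It commutes with $R$ when $G$ includes parity. If $k\to\infty$, it quantizes Φ for every choice of $W$.

**Theorem 3.** *Let Φ be aperiodic, with $\Sigma=\sum_{\gamma\in G}\rho(\gamma)^2<\infty$. Let $k\to\infty$ sufficiently slowly with $N$. Then for $U'$, in probability with respect to $W$,*

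$$
\langle c\rangle\to1,\qquad N^2\sigma^2\to\Big(1+\frac2\beta\Big)\Sigma, \tag{2.9}
$$

*and the time distribution of $X$ converges weakly to the law of*

$$
\sum_{\gamma\in G}\rho(\gamma)(E_\gamma-1)+\sqrt{2\Sigma/\beta}\;Z. \tag{2.10}
$$

*Proof.* We keep $k$ fixed until the last step.

*Step 1: window averages.* Give $\hat G$ its Haar probability measure, and let δ be the measure of one arc. The kernel

$$
C(\chi,\chi')=\sum_\gamma\rho(\gamma)\overline{\chi(\gamma)}\chi'(\gamma)
$$

defines a Hilbert–Schmidt operator $\mathcal C$ with eigenvalues $\rho(\gamma)$. Let $C_{ij}$ be its average over the product of arcs $i$ and $j$. Let $\mathcal C_k$ be the operator with this piecewise constant kernel. Then $\mathcal C_k\to\mathcal C$ in Hilbert–Schmidt norm as $k\to\infty$.

The positive measure $N^{-1}\sum_{m,n}|\langle\psi_m,\hat a\psi_n\rangle|^2\delta_{(\chi_m,\chi_n)}$ has Fourier coefficients $\mathrm{tr}(U_\gamma\hat aU_{\gamma'}^{-1}\hat a)$. By Lemma 1 these tend to $\rho(\gamma)\delta_{\gamma\gamma'}$. The measure therefore converges weakly to the one with density $C$. The same argument applies to $\mathrm{tr}\,U_\gamma$ and $\mathrm{tr}(P_AU_\gamma)$. The limit measures give no mass to the edges of arcs, so

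$$
\mathrm{tr}\,\Pi_j\to\delta,\qquad \mathrm{tr}(\Pi_j\hat a)\to0,\qquad \mathrm{tr}(\Pi_i\hat a\Pi_j\hat a)\to\delta^2C_{ij}. \tag{2.11}
$$

*Step 2: matrix elements.* Put $w_m=W\psi_m$, and let $i(m)$ be the arc containing $\chi_m$. Given finitely many of the other vectors, $w_m$ is uniform on the unit sphere of their orthogonal complement in its window. The moments of a uniform unit vector give, for any deterministic bounded sequence $\hat b$,

$$
\langle w_m,\hat bw_n\rangle=\delta_{mn}\frac{\mathrm{tr}(\Pi_{i(m)}\hat b)}{\mathrm{tr}\,\Pi_{i(m)}}+O(N^{-1/2}). \tag{2.12}
$$

The error is in $L^2$, and in every finite $L^p$ when $m\ne n$.

Take a fixed number of distinct indices in prescribed arcs, and call them $1,\dots,d$. We claim that the variables $\sqrt N\langle w_m,\hat aw_n\rangle$, $m<n$, converge with all joint moments to independent centred Gaussians of variances $C_{i(m)i(n)}$. These are real for $\beta=1$ and circular complex for $\beta=2$.

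To prove this, condition on $w_1,\dots,w_{n-1}$. Let $j=i(n)$, and let $\Pi'$ project onto the part of window $j$ orthogonal to these vectors. Write $w_n$ as a normalized Gaussian vector in the range of $\Pi'$. Up to a common factor tending to one, the variables with $m<n$ are then conditionally Gaussian, with covariance

$$
\delta^{-1}\langle w_m,\hat a\Pi'\hat aw_{m'}\rangle .
$$

By (2.11) and (2.12), all $\langle w_m,\hat aw_{m'}\rangle$ tend to zero, so $\Pi'$ may be replaced by $\Pi_j$. The same equations then show that the covariance tends in probability to the deterministic matrix $\delta_{mm'}C_{i(m)j}$. Induction on $n$ gives convergence in law, and the $L^p$ bounds give convergence of moments. The joint law depends only on the arcs, so the convergence is uniform in the indices.

*Step 3: traces.* From now on $M$ is the matrix of $U'$. Put $\bar M_{mn}=C_{i(m)i(n)}/N$. By (2.11), $\mathrm{Tr}\bar M^r\to\mathrm{Tr}\,\mathcal C_k^r$.

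All entries of $M$ and $\bar M$ are $O(1/N)$ in every finite $L^p$. In a sum over four indices of products of four entries, the terms with a repeated index therefore contribute $O(1/N)$ to the expectation. The other terms are governed by Step 2. A Gaussian of unit variance has fourth absolute moment $1+2/\beta$, so

$$
\mathbb E\,\mathrm{Tr}M^2\to(1+2/\beta)\,\mathrm{Tr}\,\mathcal C_k^2,\qquad \mathrm{Var}\,\mathrm{Tr}M^2\to0 .
$$

Also $\mathbb E\,\mathrm{Tr}(M-\bar M)^4\to0$, because four distinct indices give four factors that are asymptotically independent and centred. Hence $\|M-\bar M\|\to0$ in probability. For $r\ge3$,

$$
|\mathrm{Tr}M^r-\mathrm{Tr}\bar M^r|\le r\,\|M-\bar M\|\,\max(\mathrm{Tr}M^2,\mathrm{Tr}\bar M^2)^{(r-1)/2},
$$

so $\mathrm{Tr}M^r\to\mathrm{Tr}\,\mathcal C_k^r$ in probability.

Next, $\mathbb E\sum_mI_m^2=O(1/N)$ gives $\max_mI_m\to0$. Equations (2.11) and (2.12) give $1-\langle c\rangle=N^{-1}\sum_m\langle w_m,\hat aw_m\rangle^2\to0$. Both limits hold in probability.

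*Step 4: conclusion.* Choose $N_k$ so that for $N\ge N_k$ the limits in Step 3, for $r\le k$, hold within $1/k$ with probability at least $1-1/k$. Take any $k=k(N)\to\infty$ with $N_k\le N$. Then, in probability, (2.9) holds, $\max_m I_m\to0$, and $\mathrm{Tr}M^r\to\sum_\gamma\rho(\gamma)^r$ for each $r\ge3$.

The cumulants (2.6) thus converge to those of (2.10), a law determined by its moments. Parts (c) and (b) of Lemma 2 transfer the limit to $X$. ∎

Combining (2.7) with the case $G=\mathbb Z$, $\beta=2$ identifies the classical property that the diagnostic of [1] tests.

**Corollary.** *Let Φ be aperiodic and admit a quantization. It admits one with $\langle c\rangle\to1$ and $\sigma=O(\hbar)$ if and only if $\sum_s\rho(s)^2<\infty$.*

To compare with [1], take $A=[0,f)\times[0,1)$ with $f\le1/2$. Suppose that correlations between functions of $q$ vanish at all nonzero times. This is exact for the cat maps of the Appendix. Without parity $\Sigma=1$, and (2.9) recovers the values $\sqrt3$ and $\sqrt2$ of [2,3].

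With parity there is one more term, $\rho(0,1)=-f/(1-f)$. For $\beta=1$ we obtain

$$
N\sigma f(1-f)\to\sqrt3\,f\sqrt{f^2+(1-f)^2}. \tag{2.13}
$$

This formula has no free parameter, and it is close to the empirical fit $\pi^2(2f)^{0.83}/16$ of [1]:

| $f$ | Eq. (2.13) | Fit of [1] |
|---|---|---|
| 0.10 | 0.157 | 0.162 |
| 0.25 | 0.342 | 0.347 |
| 0.50 | 0.612 | 0.617 |

At $f=1/2$ it gives $N\sigma\to\sqrt6\approx2.449$, in place of $\pi^2/4\approx2.467$. The limit law is

$$
E-E'+2Z,\qquad\text{with characteristic function}\quad\frac{e^{-2u^2}}{1+u^2}. \tag{2.14}
$$

It is symmetric and its excess kurtosis is only $1/3$, so a histogram of it is easily taken for a Gaussian. Its tails, however, are exponential.

### E. The standard map

We now verify non-resonance for explicit operators, with no added randomness. For an even integer $\ell\ge0$, consider

$$
q'=q+p,\qquad p'=p+\ell q'+\frac K{2\pi}\sin2\pi q'\pmod 1, \tag{2.15}
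$$

quantized for even $N$ as in the Appendix. For $\ell=0$ this is the parity symmetric standard map of [1], normalized so that the last rotational invariant circle breaks near $K=1$. For $\ell>|K|$ it is an Anosov map. Let $P_A$ project onto the positions in $[0,f)$.

**Theorem 4.** *(i) For all real $K$ outside a countable set, $U$ has no resonance of order $r$ whenever $N>8(\ell+2)(r+1)$. This holds in particular if $K/2\pi$ is a nonzero algebraic number. For all these $K$, the fluctuations are asymptotically Gaussian if and only if $N\sigma\to\infty$.*

*(ii) Let $\ell=0$ and $f=1/2$. There are nonempty open intervals $J_m$ with right endpoint $2\pi m$, where $J_1=(4,2\pi)$, such that for almost every*

$$
K\in(0,1]\cup\bigcup_{m\ge1}J_m
$$

*we have $N\sigma\to\infty$, and $X/N\sigma$ converges in law to $Z$.*

*Proof.* The absence of resonances is proved in the Appendix. All entries of $U$ have modulus $N^{-1/2}$, so $c(1)=1$. By (2.4), $\langle c\rangle\ge1/2$, and Theorem 1 gives (i).

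For (ii), Theorem 2(i) shows that it is enough to prove that $\rho(s)$ has no limit. We claim that this holds if Φ has a Lyapunov stable periodic orbit meeting the interiors of both $A$ and $B$.

Let $n$ be the period. Stability and area preservation give a small neighbourhood $V$ of an orbit point with $\Phi^nV=V$ up to a null set. We may assume that one of the sets $\Phi^jV$ lies in $A$ and another in $B$. The numbers $\int_{\Phi^jV}a$ are then not all equal. So $a$ is not orthogonal to the Koopman eigenfunction $\sum_{j=0}^{n-1}\omega^j1_{\Phi^jV}$, for some $n$-th root of unity $\omega\ne1$. The spectral measure of $a$ therefore has an atom away from 1, and its Fourier coefficients $\rho(s)$ cannot converge.

Rüssmann's theorem [13] states that an elliptic fixed point of a real analytic area preserving map is stable if its rotation number is Diophantine. We therefore need only elliptic orbits meeting both interiors, whose monodromy trace is a non-constant analytic function of $K$. The rotation number is then Diophantine for almost every $K$.

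With $\phi=2\pi q-\pi$, the map becomes

$$
\phi_{t+1}-2\phi_t+\phi_{t-1}=-K\sin\phi_t\pmod{2\pi}.
$$

For $0<\phi<\pi$, the points $-\phi$ and $\phi$ lie in the interiors of $A$ and $B$.

*Period two.* The orbit $(\phi,-\phi)$ exists when $K\sin\phi=4\phi+2\pi(m-1)$. Its trace is $(2-K\cos\phi)^2-2$. It is elliptic when $0<K\cos\phi<4$ and $K\cos\phi\neq2$. For $m=1$, as φ runs over $(0,\pi/2)$, $K$ increases from 4 to $2\pi$ and $K\cos\phi$ decreases from 4 to 0. For any $m$, at $\phi=\pi/2$ we have $K=2\pi m$ and $dK/d\phi=4$. Values of φ just below $\pi/2$ give $J_m$.

*Period three.* The orbit $(0,\phi,-\phi)$ exists when $K\sin\phi=3\phi-2\pi$. This defines $\phi\in(2\pi/3,\pi)$ analytically for all $K>0$. With $w=-\cos\phi\in(1/2,1)$, multiplying the three tangent matrices gives

$$
2-\text{trace}=K(3+Kw)(1-2w+Kw).
$$

The last factor equals $(w/\sin\phi)(3\phi-2\pi-2\sin\phi-\tan\phi)$. The second bracket vanishes at $\phi=2\pi/3$ and has derivative $(2w-1)(w+1)^2/w^2>0$, so the factor is positive. For $K\le1$ it is at most $K/2$. Thus $0<2-\text{trace}\le2K^2$, so the orbit is elliptic and its trace is not constant. ∎

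## III. Summary

For non-resonant systems, a width of order ħ forces an exponential tail, and a larger width forces a Gaussian law. The two signatures of chaos proposed in [1] therefore cannot both survive the classical limit. For the standard map this is unconditional outside a countable set of kick strengths. Gaussian statistics occur there at almost every small $K$. The scaling $\sigma=O(\hbar)$ fails on sets of positive measure at arbitrarily large $K$, because of stable islands.

When the map is ergodic and the width is of order ħ, the classical correlation function enters the infinite time distribution through (2.8). For typical quantizations the remainder is Gaussian, with the variance given by (2.10).

Three limits of these results should be noted. Theorem 3 concerns randomized quantizations, and we have not proved that $N\sigma$ is bounded for the canonical quantization of any chaotic map. We have not examined the resonances of the Harper or baker maps. Finally, the theorems do not describe a fixed time window at moderate $N$, such as the 5000 steps used for the histograms in [1].

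## Appendix

*The maps.* Let $N=2L$. Label the position states by $x\in\{\frac12,\frac32,\dots,N-\frac12\}$ modulo $N$, with $q=x/N$. The quantization of (2.15) is $U=DT$, where $D$ is diagonal and

$$
D_x=\exp\Big(\kappa\cos\frac{2\pi x}N+\frac{i\pi\ell x^2}N\Big),\qquad T_{xx'}=\frac{e^{i\pi/4}}{\sqrt N}e^{i\pi(x-x')^2/N},\qquad \kappa=-\frac{iNK}{2\pi}.
$$

Let $\mathsf q=\mathrm{Op}(e^{2\pi iq})$, and let $\mathsf p=\mathrm{Op}(e^{2\pi ip})$ be the shift $\psi(x)\mapsto\psi(x+1)$. Then $T$ commutes with $\mathsf p$, $D$ commutes with $\mathsf q$, and

$$
T^{-1}\mathsf qT=e^{-i\pi/N}\mathsf p\mathsf q,\qquad D^{-1}\mathsf pD=(D_{x+1}/D_x)\,\mathsf p .
$$

These identities show that $U$ quantizes (2.15).

The parity $R:x\mapsto-x$ commutes with $U$. The antiunitary involution $\psi\mapsto D\bar\psi$ inverts $U$ and commutes with $R$ and $P_A$. Eigenvectors fixed by it make the matrix of $\hat a$ real, so $\beta=1$ is allowed in Theorem 3.

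For $s\ne0$, the map $\Phi^s$ is analytic and not homotopic to the identity, so Φ is aperiodic. For $\ell>|K|$ its derivative has positive entries, so it is Anosov. It is then ergodic, with exponential decay of correlations for Hölder functions [14], and hence for strips by smoothing. Thus Theorems 2 and 3 apply for every such $K$ allowed by Theorem 4(i). At $K=0$, $\ell>0$ we have a cat map, and each nonzero iterate takes the non-constant Fourier modes in $q$ to modes that depend on $p$.

*Reduction to large real κ.* Fix $r$ and $N>8(\ell+2)(r+1)$, and allow κ to be complex. For a multiset $I$ of $r$ indices, let $\lambda_I$ be the corresponding product of eigenvalues. As in other genericity arguments [15], consider the discriminant

$$
\mathcal D(\kappa)=\prod_{I\ne I'}(\lambda_I-\lambda_{I'}).
$$

It is an integer polynomial in the entries of $U$. It is therefore a finite sum $\sum_jb_je^{\xi_j\kappa}$, with algebraic $b_j$ and distinct algebraic $\xi_j$.

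If $\mathcal D\not\equiv0$, it has only countably many zeros. By the Lindemann–Weierstrass theorem [16], exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers, so none of the zeros is a nonzero algebraic number. Taking the union over $N$ and $r$, it suffices to show that there is no resonance for large real κ.

*Eigenvalues for large κ.* For $1\le j\le L$, put $x_j=j-\frac12$ and $\varphi_j=2\pi x_j/N$. Up to nonzero constant factors, the even and odd blocks of $U$ are similar to $\mathrm{diag}(d_j)F^\pm$, where

$$
d_j=e^{\kappa\cos\varphi_j+i\pi(\ell+2)x_j^2/N},\qquad F^+_{jk}=\cos(x_k\varphi_j),\qquad F^-_{jk}=\sin(x_k\varphi_j).
$$

Both $F^\pm$ are symmetric. Divide row $j$ by $\cos(\varphi_j/2)$ or by $\sin(\varphi_j/2)$, respectively. Column 1 then consists of ones. For $k\ge2$, the three-term recurrence shows that column $k$ consists of the values at $u_j=2\cos\varphi_j$ of a polynomial $u^{k-1}\mp u^{k-2}+\cdots$. The leading $j\times j$ minor $\Delta_j^\pm$ of $F^\pm$ is thus a nonzero multiple of a nonzero Vandermonde determinant.

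For $j<L$, replacing column $j$ by column $j+1$ multiplies this minor by $s_j\mp1$, where

$$
s_j=u_1+\dots+u_j=\frac{\sin(2\pi j/N)}{\sin(\pi/N)} .
$$

This is because, at $u_1,\dots,u_j$, the power $u^j$ agrees with $s_ju^{j-1}$ plus lower powers. We also have $d_{j+1}/d_j=e^{i\theta_j}y_j$, where

$$
\theta_j=\frac{2\pi(\ell+2)j}N,\qquad y_j=\exp\Big(-2\kappa\sin\frac\pi N\sin\frac{2\pi j}N\Big),\qquad 1\le j<L .
$$

Set $y_0=y_L=0$ by convention. The reflection $j\mapsto L-j$ fixes $s_j$ and $y_j$, and conjugates $e^{i\theta_j}$.

Order the eigenvalues $\lambda_j^\pm$ of each block by decreasing modulus. Then $\Lambda_j^\pm=\lambda_1^\pm\cdots\lambda_j^\pm$ is the dominant eigenvalue of the $j$-th exterior power of that block. After factoring out $d_1\cdots d_j$ and a constant, this exterior power is

$$
\mathrm{diag}(1,e^{i\theta_j}y_j,\dots)\,{\textstyle\bigwedge^j}F^\pm .
$$

The omitted diagonal entries have modulus at most $y_j(y_{j-1}+y_{j+1})$. As $\kappa\to\infty$, the matrix tends to one of rank one with simple eigenvalue $\Delta_j^\pm$. First order perturbation theory gives, for $j<L$,

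$$
\Lambda_j^\pm=\mathrm{const}\cdot d_1\cdots d_j\,\exp\Big[e^{i\theta_j}(s_j\mp1)^2y_j+O\big(y_j(y_{j-1}+y_j+y_{j+1})\big)\Big]. \tag{A1}
$$

For $j=L$, the formula is exact without the last factor.

*Excluding a resonance.* A resonance of order $r$ is a relation $\prod_{j,\pm}(\lambda_j^\pm)^{k_j^\pm}=1$. The integer vector $k$ is nonzero, has at most $2r$ nonzero entries, and belongs to a finite set. Fix it, and put $n_j^\pm=k_j^\pm-k_{j+1}^\pm$, with $k_{L+1}^\pm=0$. By (A1), the product equals

$$
\prod_{j,\pm}(\Lambda_j^\pm)^{n_j^\pm}=\Gamma e^{\xi\kappa+\eta(\kappa)},
$$

with constants $\Gamma\ne0$ and $\xi\in\mathbb R$, and with $\eta(\kappa)\to0$. If the relation held along a sequence $\kappa\to\infty$, we would have $\xi=0$, $\Gamma=1$, and eventually $\eta(\kappa)=0$ along that sequence. We show that $\eta(\kappa)\ne0$ for all large κ.

The first order part of η is $\sum_{j<L}e^{i\theta_j}t_jy_j$, with real coefficients

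$$
t_j=n_j^+(s_j-1)^2+n_j^-(s_j+1)^2 .
$$

Such a coefficient vanishes only if $n_j^+=n_j^-=0$. To see this, note that $N$ is even, so $e^{i\pi/N}\mapsto-e^{i\pi/N}$ defines a Galois automorphism. It sends $s_j$ to $-s_j$. Applying it to $t_j=0$ gives a second linear equation for $n_j^\pm$. The two equations have determinant $(s_j-1)^4-(s_j+1)^4\ne0$.

Let $\mathcal J$ be the set of $1\le j\le L/2$ for which $t_j$ or $t_{L-j}$ is nonzero. It is nonempty, since $L>2r$ forces one of the sequences $k^\pm$ to be non-constant. Put

$$
H=\frac{N}{4(\ell+2)}>2r+2 .
$$

For $j<L/2$, the total coefficient of $y_j$ is $e^{i\theta_j}t_j+e^{-i\theta_j}t_{L-j}$. Since $2\theta_j=\pi j/H$, the two phases are linearly independent over $\mathbb R$ unless $j\in H\mathbb Z$. Call $j$ *exceptional* if $j\in H\mathbb Z$ and $j<L/2$. For every non-exceptional $j\in\mathcal J$, the total coefficient of $y_j$ is nonzero. This includes $j=L/2$, where there is only one term.

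The $y_j$ decay at strictly increasing rates for $1\le j\le L/2$. Let $j_0=\min\mathcal J$. If $j_0$ is not exceptional, η is asymptotic to a nonzero multiple of $y_{j_0}$, and we are done.

Suppose that $j_0$ is exceptional, so that $H\le j_0\le L/2-H$. Each sequence $k^\pm$ is constant on its first $j_0$ entries and on its last $j_0$ entries. These entries vanish, because $j_0>2r$. One of the sequences is therefore nonzero at position $j_0+1$ or $L-j_0$. Moving inward, it must return to zero within $2r$ steps. Hence there is $j_1\in\mathcal J$ with $j_0<j_1\le j_0+2r$, and this $j_1$ is not exceptional.

The first order part of η is dominated by its first nonzero term. For large κ its modulus is therefore at least a positive constant times $y_{j_1}$. All the error terms contributed by (A1) are $O(y_{j_0-1}^2)$. Since $j_1<2(j_0-1)$, concavity of the sine gives $y_{j_0-1}^2=o(y_{j_1})$. Thus $\eta(\kappa)\ne0$ for large κ, which completes the proof of Theorem 4(i). ∎
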